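\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\dd}{\underline{d}}
\newcommand{\ee}{\underline{e}}
\newcommand{\la}{\lambda}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\oo}{\otimes}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\defi}[1]{{\upshape\sffamily #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{corollary*}{Corollary}
\newtheorem{ttmain}{Theorem}
\renewcommand{\thettmain}{\Alph{ttmain}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
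\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Tangential varieties via bracket monomials]{Tangential varieties of Segre--Veronese varieties\\ via bracket monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Oeding and Raicu found the $GL$--module structure of the coordinate ring of the tangential variety of a Segre--Veronese variety and the minimal generators of its ideal, thereby proving a conjecture of Landsberg and Weyman. We give short proofs of both results, starting from the classical description of highest weight vectors as combinations of products of minors.
\end{abstract}

\maketitle

\section{Introduction}

The embedded tangent spaces of a smooth projective variety $X$ sweep out its \defi{tangential variety} $\tau(X)$, a subvariety of the variety $\sigma_2(X)$ of secant lines. When $X$ is a Segre--Veronese variety, the ideal and the coordinate ring of $\tau(X)$ were computed by Oeding and Raicu \cite{OR}, who built on Raicu's solution of the same problem for $\sigma_2(X)$ \cite{Rai12}. In this paper we give a direct and much shorter proof of their two main theorems.

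Let $V_1,\dots,V_n$ be vector spaces over a field $\K$ of characteristic zero, and let $\dd=(d_1,\dots,d_n)$ be a tuple of positive integers. The \defi{Segre--Veronese variety}
\[X=SV_{\dd}(\PP V_1^*\times\cdots\times\PP V_n^*)\subset\PP W^*,\qquad W=\Sym^{d_1}V_1\oo\cdots\oo\Sym^{d_n}V_n,\]
is the product of the $\PP V_j^*$, embedded by the forms of multidegree $\dd$. A factor which is a point can be deleted, so we assume throughout that $\dim V_j\geq 2$.

\begin{ttmain}[{\cite[Theorem~A]{OR}}]\label{thm:A}
For a tuple $\la=(\la^1,\dots,\la^n)$ of partitions $\la^j\vdash rd_j$, put
\[e_{\la}=\la^1_2+\cdots+\la^n_2,\qquad f_{\la}=\max_{j}\left\lceil \la_2^j/d_j\right\rceil.\]
Then $\K[\tau(X)]_r$ is the direct sum, each with multiplicity one, of the modules $S_{\la^1}V_1\oo\cdots\oo S_{\la^n}V_n$ for which every $\la^j$ has at most two parts and $2f_{\la}\leq e_{\la}\leq r$.
\end{ttmain}

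For Segre and for Veronese varieties this decomposition appears in the work of Landsberg and Weyman \cite{LW}, who also proposed generators for the ideal in the Segre case.

\begin{conjecture}[{\cite[Conjecture~7.6]{LW}}]\label{conj:LW}
If $\dd=(1,\dots,1)$, then the following isotypic components of $\Sym W$ generate $I(\tau(X))$: in degree $2$, those with four or more factors $\bigwedge^2$; in degree $3$, those with a factor $\bigwedge^3$, and those with four factors $S_{(2,1)}$ and the rest $S_{(3)}$; in degree $4$, those with three factors $S_{(2,2)}$ and the rest $S_{(4)}$.
\end{conjecture}

Oeding \cite{Oed} showed that these equations cut out $\tau(X)$ as a set. The full conjecture is part of the second main theorem of Oeding and Raicu.

\begin{ttmain}[{\cite[Theorem~B]{OR}}]\label{thm:B}
The ideal $I=I(\tau(X))$ has no minimal generators of degree greater than $4$. Those of degree $2$, $3$ and $4$ are listed in \eqref{eq:quadrics}, Theorem~\ref{thm:cubics} and Theorem~\ref{thm:quartics}. In particular, Conjecture~\ref{conj:LW} is true, and the following hold.
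\begin{enumerate}
\item Quadric generators occur if and only if $\sum_j d_j\geq 4$.
\item Quartic generators occur if and only if the multiset $\{d_1,\dots,d_n\}$ contains $\{3\}$, $\{2,1\}$ or $\{1,1,1\}$.
\item If $I\neq 0$, then cubic generators occur in all cases but the following two.
\begin{enumerate}
\item $X$ is $SV_d(\PP^1)$ or $SV_{d,1}(\PP^1\times\PP^s)$ with $d\geq 5$. Here $I$ is generated by quadrics.
\item Every factor is $\PP^1$ and $\sum_j d_j=3$. Here $\tau(X)$ is a quartic hypersurface.
\end{enumerate}
\end{enumerate}
\end{ttmain}

Of the three varieties in (3b), the statement in \cite{OR} mentions only the twisted cubic. The other two, $SV_{2,1}(\PP^1\times\PP^1)$ and $SV_{1,1,1}(\PP^1\times\PP^1\times\PP^1)$, have to be excepted as well, in agreement with the explicit lists of generators in that paper. For a single factor the lists read as follows.

\begin{corollary*}[\cite{OR}]
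For $X=SV_d(\PP V^*)$ with $d\geq 2$, the minimal generators of $I(\tau(X))$ consist of one copy of $S_{\la}V$ for each of the following $\la$: in degree $2$, $(2d-k,k)$ with $k$ even and $4\leq k\leq d$; in degree $3$, $(3d-4,2,2)$, together with $(4,4,1)$ if $d=3$ and $(6,6)$ if $d=4$; in degree $4$, $(6,6)$ if $d=3$.
\end{corollary*}

As far as we know, the proof in \cite{OR} has remained the only proof of Theorem~\ref{thm:B}. It translates the problem into one about symmetric groups, where highest weight vectors are encoded by colored graphs. It then uses the main results of \cite{Rai12} and a theorem on products of Young symmetrizers \cite{Rai14}, followed by a sequence of graph reductions, a case analysis of tabloids, and plethysm calculations, some of them by computer.

We keep the graphs, but regard them as polynomials in $r$ points of an affine chart of $X$, and we need none of these other ingredients. The bound on the degrees comes from comparing the number $e$ of edges with the number $r$ of vertices. Let $z_0$ be the highest weight vector of $W$, and let $g\in I$ be a highest weight vector of degree $r$ which is a combination of graphs with $e$ edges.
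\begin{itemize}
\item If $e\leq r$, then $g$ is divisible by $z_0$.
\item If $e=r+1$, then $g$ is congruent modulo $z_0$ to a combination of $3\times 3$ determinants that lie in $I$.
\item If $e\geq r+2$ and $r\geq 4$, then deleting a vertex of smallest degree from each graph expresses $g$ through equations of degree $r-1$, unless $(r,e)=(4,6)$.
\end{itemize}
Since $I$ is prime, its elements divisible by $z_0$ are not minimal generators, and the bound follows. The cubic generators all come out of a single computation in a polynomial ring in two variables, which also proves their minimality.

Several of our tools are borrowed. Bracket monomials and their graphs belong to the symbolic method of classical invariant theory, and reducing a semi-invariant modulo the leading coefficient is a device from the same period \cite{Ell,GY}. The colored graphs are those of \cite{Rai12}. The role of graphs with more edges than vertices was discovered in \cite{OR}, and we adapt the saturation argument in Section~\ref{subsec:quartics} from there. Sturmfels and Zwiernik \cite{SZ} observed that the tangential variety of $(\PP^1)^n$ is toric in cumulant coordinates, and this was extended, using central moments, in \cite{MOZ,KMZ,KV}. Those papers describe $\tau(X)$ on affine charts; our proof of Theorem~\ref{thm:A} is a homogeneous version of their computation. Equations of lowest degree for tangential and related varieties are described through vanishing along diagonals by Choe \cite{Cho}.

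Section~\ref{sec:eqns} sets up the polynomial model and gives two criteria for membership in $I$. Section~\ref{sec:graphs} recalls brackets and graphs. Theorem~\ref{thm:A} is proved in Section~\ref{sec:ring}, and Theorem~\ref{thm:B} in Section~\ref{sec:gens}.

\subsection*{Notation}
Let $S=\Sym W$, with maximal homogeneous ideal $\m$, let $I=I(\tau(X))\subset S$, and let $K_{1,q}=(I/\m I)_{q+1}$ be the module of minimal generators of degree $q+1$. Put $G=\prod_j GL(V_j)$ and $S_{\la}V=\bigotimes_j S_{\la^j}V_j$. A \defi{covariant of shape $\la$} in a $G$--module is a highest weight vector of weight $\la$, or zero. By complete reducibility \cite{FH}, a surjection of $G$--modules is surjective on covariants of each shape. We say that $\la$ is \defi{two-rowed} if every $\la^j$ has at most two parts, and then write $\ee=(\la^1_2,\dots,\la^n_2)$ and $e=e_{\la}$. Vectors $\alpha\in\mathbb{N}^n$ are compared componentwise, $|\alpha|=\sum_j\alpha_j$, and $\epsilon_1,\dots,\epsilon_n$ are the unit vectors.

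\section{Equations of the tangential variety in an affine chart}\label{sec:eqns}

Choose an ordered basis of each $V_j$. Dehomogenize by setting its first vector, the highest weight vector, equal to $1$, and call the next ones $x_j,y_j,\dots$. This gives a chart $\Aff=\Aff_1\times\cdots\times\Aff_n$ of $X$, and $W$ becomes the space of polynomials on $\Aff$ of degree at most $d_j$ on each $\Aff_j$. The unipotent subgroup of $G$ that defines highest weight vectors contains the translations of $\Aff$, and it acts on the functions $x_j$ by adding constants.

Likewise $W^{\oo r}$ is the space of polynomials $F(p_1,\dots,p_r)$ in $r$ points of $\Aff$ that obey these degree bounds in each point. We write $[F]\in S_r$ for the image of $F$. The map $F\mapsto[F]$ is the quotient by the action of the symmetric group $\Sg_r$ on the points. Among the variables of $S$ are
\[z_{\alpha}=[x_1^{\alpha_1}\cdots x_n^{\alpha_n}]\qquad(\alpha\leq\dd).\]
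We abbreviate $z_0=[1]$, $z_i=[x_i]$ and $z_{ij}=[x_ix_j]$. An upper index denotes a monomial: $z^{\alpha}=z_1^{\alpha_1}\cdots z_n^{\alpha_n}$.

The cone over the tangent space to $X$ at $p\in\Aff$ consists of the functionals
\[\phi_{p,u,v}\in W^*,\qquad \phi_{p,u,v}(w)=u\,w(p)+\partial_vw(p),\]
where $u$ is a scalar and $\partial_v$ is the derivative along a vector $v$. So $g\in S$ lies in $I$ exactly when the polynomial $g(\phi_{p,u,v})$ in $p,u,v$ is zero. In particular $I$ is prime and contains no nonzero linear form. If $\partial_v^{(a)}$ denotes differentiation in the point $p_a$, then
\begin{equation}\label{eq:eval}
[F](\phi_{p,u,v})=\Big(\prod_{a=1}^r\big(u+\partial_v^{(a)}\big)F\Big)(p,\dots,p).
\end{equation}

\begin{lemma}\label{lem:vanishing}
Let $F\in W^{\oo r}$, and single out $k$ of the $r$ points. Then $[F]\in S\cdot I_k$ in each of the following cases.
\begin{enumerate}
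\item[(a)] $F$ vanishes to order greater than $k$ along the locus where the $k$ points coincide.
\item[(b)] $k=3$, and $F$ vanishes whenever the three points are collinear.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the points are $p_1,\dots,p_k$. Write $F=\sum_i F_i\oo H_i$ with $F_i\in W^{\oo k}$ and linearly independent $H_i\in W^{\oo(r-k)}$. Each $F_i$ inherits the hypothesis, and $[F]=\sum_i[F_i][H_i]$, so we may assume that $r=k$. The right side of \eqref{eq:eval} is then zero. In case (a) it involves only derivatives of order at most $k$. In case (b) it depends only on the values of $F$ at triples of points of the line $p+\K v$.
\end{proof}

\begin{example}
For the rational normal quartic, $F=(x_1(p_2)-x_1(p_1))^4$ satisfies (a) with $k=2$. It gives the equation $[F]=2\big(z_{(0)}z_{(4)}-4z_{(1)}z_{(3)}+3z_{(2)}^2\big)$.
\end{example}

\section{Covariants, brackets and graphs}\label{sec:graphs}

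Apart from basic representation theory, we use only the following classical fact.

\begin{theorem}[see {\cite[Section~3]{DEP}}]\label{thm:minors}
Let $U$ be a vector space with an ordered basis. Identify $\Sym^{N_1}U\oo\cdots\oo\Sym^{N_r}U$ with the polynomials in the entries of a $(\dim U)\times r$ matrix that are homogeneous of degree $N_a$ in column $a$. The highest weight vectors of weight $\mu$ for $GL(U)$ are spanned by the products of minors, of this multidegree, which have one $h\times h$ minor on the first $h$ rows for each column of length $h$ of $\mu$.
\end{theorem}

If we set the first row of the matrix equal to $(1,\dots,1)$, the minors of size one disappear and the degrees $N_a$ become upper bounds. For $\dim U=2$ we obtain the following.

\begin{corollary}\label{cor:differences}
Let $q(t_1,\dots,t_n)$ be a homogeneous polynomial of degree at most $N_j$ in each $t_j$, which is unchanged when the same constant is added to all the $t_j$. Then $q$ is a linear combination of products of differences $t_i-t_j$, each of which obeys the same degree bounds.
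\end{corollary}

\begin{definition}[Brackets and graphs]\label{def:brackets}
The \defi{bracket} $(a_1\cdots a_h)_j$, of length $h\geq 2$ and \defi{color} $j$, is the determinant of the values of the first $h$ of the functions $1,x_j,y_j,\dots$ at the points $p_{a_1},\dots,p_{a_h}$. Thus $(ab)_j=x_j(p_b)-x_j(p_a)$. A \defi{bracket monomial of shape $\la$} is a product having one bracket of color $j$ and length $h$ for each column of $\la^j$ of length $h\geq 2$, subject to the condition that no index occurs in more than $d_j$ brackets of color $j$.

If $\la$ is two-rowed, we call a bracket monomial a \defi{graph}. Its vertices are $1,\dots,r$, and its $e$ factors $(ab)_j$ are its colored edges. A vertex is \defi{$j$--saturated} if it lies on exactly $d_j$ edges of color~$j$.
\end{definition}

Let $M_{\la}$ be the space of covariants of shape $\la$ in $W^{\oo r}$. By Theorem~\ref{thm:minors}, applied to each $V_j$, it is spanned by the bracket monomials of shape $\la$. The covariants of shape $\la$ in $S_r$ form its image $[M_{\la}]$. For two-rowed $\la$ they are therefore combinations of monomials
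\begin{equation}\label{eq:monomials}
z_{\alpha^1}\cdots z_{\alpha^r},\qquad \alpha^1+\cdots+\alpha^r=\ee.
\end{equation}

\begin{lemma}\label{lem:rich}
\begin{enumerate}
\item[(a)] If some $k$ vertices of a graph $\Gamma$ span more than $k$ edges, then $[\Gamma]\in S\cdot I_k$.
\item[(b)] If $\la$ is not two-rowed, then $[M_{\la}]\subset S\cdot I_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
An edge vanishes when its endpoints coincide, and a bracket of length at least three vanishes when three of its points are collinear. Apply Lemma~\ref{lem:vanishing}.
\end{proof}

\section{The coordinate ring of the tangential variety}\label{sec:ring}

By Lemma~\ref{lem:rich}, all covariants of shape $\la$ in $S_r$ lie in $I$, unless $\la$ is two-rowed and $e\leq r$. In this remaining case one coefficient decides.

\begin{lemma}\label{lem:coefficient}
Let $g\in S_r$ be a covariant of two-rowed shape with $e\leq r$, and let $c(g)$ be the coefficient of $z_0^{r-e}z^{\ee}$ in $g$. Then $g\in I$ if and only if $c(g)=0$.
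\end{lemma}

\begin{proof}
Since $g$ is invariant under translations, $g(\phi_{p,u,v})=g(\phi_{0,u,v})$. At $\phi_{0,u,v}$ we have $z_0=u$, $z_j=v_j:=\partial_vx_j$, and $z_{\alpha}=0$ for $|\alpha|\geq 2$. By \eqref{eq:monomials} the value of $g$ is $c(g)\,u^{r-e}v^{\ee}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We may assume that $\la$ is two-rowed with $e\leq r$. By Lemma~\ref{lem:coefficient} the multiplicity of $S_{\la}V$ in $(S/I)_r$ is at most one. We must show that it is nonzero exactly when $2f_{\la}\leq e$.

Suppose that $g\neq 0$ is a covariant of shape $\la$. Pick $\phi\in W^*$ at which $g$ and $z_0$ are both nonzero. Translations add arbitrary multiples of $z_0$ to the $z_j$, so we can arrange that $z_1,\dots,z_n$ vanish at $\phi$. Hence some monomial \eqref{eq:monomials} of $g$ involves none of $z_1,\dots,z_n$. If it has $h$ factors other than $z_0$, then $2h\leq e$ and $\ee\leq h\dd$. Thus $2f_{\la}\leq 2h\leq e$.

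Conversely, suppose that $f=f_{\la}$ satisfies $2f\leq e$. Take $\la^j_2$ cards of color $j$ for each $j$, sort them by color, and deal them cyclically into $f$ piles. Each pile receives at least two cards, and at most $\lceil\la^j_2/f\rceil\leq d_j$ of color $j$. This writes $\ee=\alpha^1+\cdots+\alpha^f$ with $\alpha^i\leq\dd$ and $|\alpha^i|\geq 2$ (the sum is empty if $e=0$). For $\alpha\leq\dd$ with $|\alpha|\geq 2$, consider the homogenized central moment
\[\mu_{\alpha}=\sum_{\beta\leq\alpha}(-1)^{|\alpha-\beta|}\binom{\alpha}{\beta}z_0^{|\beta|-1}z_{\beta}\,z^{\alpha-\beta}\in S_{|\alpha|},\qquad \binom{\alpha}{\beta}=\prod_j\binom{\alpha_j}{\beta_j}.\]
When $\phi(1)=1$ we have $\mu_{\alpha}(\phi)=\phi\big(\prod_j(x_j-\phi(x_j))^{\alpha_j}\big)$. So $\mu_{\alpha}$ is unchanged by adding constants to the $x_j$, and it is a covariant. The terms with $|\beta|\leq 1$ give $c(\mu_{\alpha})=(-1)^{|\alpha|}(1-|\alpha|)\neq 0$. As $I$ is prime, $z_0^{r-e}\mu_{\alpha^1}\cdots\mu_{\alpha^f}$ is a covariant of shape $\la$ outside $I$.
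\end{proof}

\section{Minimal generators of the ideal}\label{sec:gens}

We begin with $K_{1,1}=I_2$. Up to sign, the only bracket monomials in two points are the graphs $\prod_j(12)_j^{e_j}$ with $\ee=(e_1,\dots,e_n)\leq\dd$. Exchanging the points multiplies such a graph by $(-1)^e$, so its image in $S_2$ is nonzero exactly when $e$ is even. The image lies in $I$ for $e\geq 4$ by Lemma~\ref{lem:rich}. It does not for $e=0$ or $e=2$, where the coefficient of Lemma~\ref{lem:coefficient} is $1$ or $-2$. Therefore
\begin{equation}\label{eq:quadrics}
K_{1,1}=\bigoplus_{\substack{\ee\leq\dd\\ |\ee|\geq 4\text{ even}}}S_{(2d_1-e_1,e_1)}V_1\oo\cdots\oo S_{(2d_n-e_n,e_n)}V_n.
\end{equation}

For higher degrees we need three alternating polynomials in $p_1,p_2,p_3$:
\[\eta_i=(123)_i,\qquad \delta_i=(12)_i(13)_i(23)_i,\qquad \omega_{ij}=(12)_i(13)_j-(12)_j(13)_i.\]
They are the determinants of the values at these points of $(1,x_i,y_i)$, of $(1,x_i,x_i^2)$ and of $(1,x_i,x_j)$, respectively. The first exists only if $\dim V_i\geq 3$.

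\subsection{Generation in degree at most $4$}\label{subsec:bound}

\begin{proposition}\label{prop:few}
Let $g\in I_r$ be a covariant of two-rowed shape.
\begin{enumerate}
\item[(a)] If $e\leq r$, then $g\in z_0I$.
\item[(b)] If $e=r+1$, then $g\in z_0I+S\cdot I_3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $I$ is prime and $z_0\notin I$, we have $I\cap z_0S=z_0I$. It is therefore enough to compute modulo $z_0$.

(a) A monomial \eqref{eq:monomials} is divisible by $z_0$, unless $e=r$ and the monomial is $z^{\ee}$. By Lemma~\ref{lem:coefficient}, this exception does not occur in $g$.

(b) A monomial \eqref{eq:monomials} which is not divisible by $z_0$ has one factor $z_{\alpha}$ with $|\alpha|=2$, and its other factors are among $z_1,\dots,z_n$. Thus
\[g\equiv\sum_{\alpha}c_{\alpha}\,z_{\alpha}\,z^{\ee-\alpha}\pmod{z_0},\]
where $|\alpha|=2$, $\alpha\leq\dd$ and $\alpha\leq\ee$. We record this residue by the quadratic form $q(t)=\sum_{\alpha}c_{\alpha}t^{\alpha}$.

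Being invariant under translations, $g$ is killed by the derivations $D_j$ with $D_jz_{\alpha}=\alpha_jz_{\alpha-\epsilon_j}$. These send $z_0,z_1,\dots,z_n$ to multiples of $z_0$. Reducing $D_jg=0$ modulo $z_0$ therefore gives $\sum_{\alpha}c_{\alpha}\alpha_j=0$ for every $j$. In other words the gradient of $q$ vanishes at $(1,\dots,1)$, so $q$ is unchanged by adding a constant to all the $t_j$. By Corollary~\ref{cor:differences}, $q$ is a linear combination of forms
\[(t_i-t_j)(t_k-t_l),\qquad\text{where }\gamma=\epsilon_i+\epsilon_j+\epsilon_k+\epsilon_l\text{ satisfies }\gamma\leq\dd\text{ and }\gamma\leq\ee.\]
For each of these, the cubic
\[C=[\omega_{ij}\cdot x_k(p_2)\,x_l(p_3)]=\det\begin{pmatrix}z_0&z_k&z_l\\ z_i&z_{ik}&z_{il}\\ z_j&z_{jk}&z_{jl}\end{pmatrix}\]
is defined because $\gamma\leq\dd$, and it lies in $I_3$ by Lemma~\ref{lem:vanishing}(b). Moreover
\[-z^{\ee-\gamma}C\equiv z^{\ee-\gamma}\,(z_{ik}z_jz_l-z_{il}z_jz_k-z_{jk}z_iz_l+z_{jl}z_iz_k)\pmod{z_0},\]
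which is the residue recorded by $(t_i-t_j)(t_k-t_l)$. Hence $g$ is congruent modulo $z_0$ to an element of $S\cdot I_3$.
\end{proof}

\begin{proposition}\label{prop:bound}
Suppose that $r\geq 4$ and that $S_{\la}V$ occurs in $K_{1,r-1}$. Then $r=4$, and $\la$ is two-rowed with $e=6$. Moreover, in a graph $\Gamma$ of shape $\la$ with $[\Gamma]\notin\m I$, every vertex has degree~$3$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:rich}(b) and Proposition~\ref{prop:few}, $\la$ is two-rowed and $e\geq r+2$. Since graphs span $M_{\la}$, there are graphs $\Gamma$ of shape $\la$ with $[\Gamma]\notin\m I$. By Lemma~\ref{lem:rich}(a), deleting any vertex of such a graph leaves at most $r-1$ edges. So every vertex has degree at least $e-r+1$. Summing over the vertices gives $r(e-r+1)\leq 2e$, that is,
\[(r-2)(e-r-1)\leq 2.\]
This forces $r=4$ and $e=6$. Equality then holds, so all degrees equal $3$.
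\end{proof}

\subsection{Generators of degree $3$}\label{subsec:cubics}

\begin{theorem}[cf.\ {\cite[Theorem~5.4]{OR}}]\label{thm:cubics}
The classes $[F]$ of the following products $F$ form a basis of the span of the covariants of $K_{1,2}$. Different letters denote different colors, products that agree up to sign are counted once, and $\eta_i$ requires $\dim V_i\geq 3$.
\begin{enumerate}
\item $\eta_i^2$ $(d_i\geq 2)$;\quad $\eta_i\eta_j$;\quad $\eta_i\delta_i$ $(d_i=3)$;\quad $\eta_i\delta_j$ $(d_j=2)$;\quad $\delta_i^2$ $(d_i=4)$;\quad $\delta_i\delta_j$ $(d_i=d_j=2)$.
\item $\eta_i\omega_{ij}$ $(d_i\geq 2)$;\quad $\eta_i\omega_{jk}$;\quad $\delta_i\omega_{ij}$ $(d_i=3)$;\quad $\delta_i\omega_{jk}$ $(d_i=2)$.
\item $\omega_{ij}^2$ $(d_i,d_j\geq 2)$;\quad $\omega_{ij}\omega_{ik}$ $(d_i\geq 2)$;\quad $\omega_{ij}\omega_{kl}$ and $\omega_{ik}\omega_{jl}$ $(i<j<k<l)$.
\end{enumerate}
The last two products have the same shape, which thus has multiplicity two in $K_{1,2}$. All the other shapes in the list have multiplicity one.
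\end{theorem}

\begin{proof}
Fix a shape $\la$ occurring in $W^{\oo 3}$. Two-rowed shapes with $e\leq 3$ do not occur in $K_{1,2}$ by Proposition~\ref{prop:few}(a), and they do not occur in the list, so we exclude them. For all other shapes $[M_{\la}]\subset I$, and our task is to find the covariants of shape $\la$ in $S_3/(W\cdot I_2)$.

\smallskip
\emph{The space $M_{\la}$.} Put
\[a_j=\la^j_3,\qquad b_j=\max(0,\la^j_2-d_j),\qquad s_j=\la^j_2-a_j-3b_j.\]
A bracket monomial of shape $\la$ has $\la^j_2$ brackets of color $j$, of which $a_j$ are $\pm\eta_j$. The index $1$ occurs in all of them except those equal to $\pm(23)_j$, and similarly for the indices $2$ and $3$. So the condition in Definition~\ref{def:brackets} says that each of $(12)_j$, $(13)_j$, $(23)_j$ occurs at least $b_j$ times. It follows that
\[M_{\la}=\Theta\cdot\big(\Sym^{s_1}E\oo\cdots\oo\Sym^{s_n}E\big),\qquad \Theta=\prod_j\eta_j^{a_j}\delta_j^{b_j}.\]
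Here $E$ is the two-dimensional irreducible representation of $\Sg_3$. It is spanned by the brackets $\rho_1=(23)$, $\rho_2=(31)$, $\rho_3=(12)$, whose sum is zero, and in the $j$-th factor these are read in color~$j$.

Decompose the tensor product into irreducible $GL(E)$--modules $(\bigwedge^2E)^{\oo\ell}\oo\Sym^mE$, where $2\ell+m=\sum_j s_j$. This splits $M_{\la}$ into $\Sg_3$--stable summands
\begin{equation}\label{eq:summand}
\sgn^h\oo\Sym^mE,\qquad h=\ell+\sum_j(a_j+b_j).
\end{equation}

\smallskip
\emph{The multiples of quadrics.} Let $Z\subset W^{\oo 2}$ consist of the polynomials vanishing to order at least $3$ along $p_1=p_2$. This is a $G$--submodule, because the condition can be read along the diagonal of $X\times X$. By Lemma~\ref{lem:vanishing}(a) and the description of $I_2$ above, $[Z]=I_2$. So the covariants of shape $\la$ in $W\cdot I_2$ are the image of $N=M_{\la}\cap(Z\oo W)$.

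Along $p_1=p_2$, each $\eta_j$ and each $\delta_j$ vanishes to order exactly one. The order of an element of $\bigotimes_j\Sym^{s_j}E$, written in the basis $\rho_3,\rho_1$ of $E$, is its lowest degree in $\rho_3$. The degree in $\rho_3$ is a weight for a torus of $GL(E)$, so it is compatible with our decomposition, and $\bigwedge^2E$ has degree one. Hence $N$ is the direct sum of its intersections with the summands \eqref{eq:summand}. Such an intersection is the whole summand if $h\geq 3$, and consists of the multiples of $\rho_3^{3-h}$ otherwise.

Now divide $M_{\la}$ by $N$ and by the action of $\Sg_3$. Summands with $h\geq 3$ contribute nothing. Any other summand contributes the $\sgn^h$--isotypic part, in degree $m$, of the ring
\[R_h=\Sym E\,\big/\big(\rho_1^{3-h},\rho_2^{3-h},\rho_3^{3-h}\big).\]
\begin{itemize}
\item $R_2=\K$. A summand with $h=2$ survives if $m=0$, and contributes nothing if $m>0$.
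\item $R_1=\K\oplus E$, which does not contain the sign representation.
\item $R_0$ vanishes in degrees $m\geq 4$, since $\rho_1\rho_3^3\equiv-3\rho_1^2\rho_2^2$ modulo $(\rho_1^3,\rho_2^3)$. If $h=0$ and $m\leq 3$, then $\la$ is two-rowed with $e=m$, and we have excluded this.
\end{itemize}
Thus the summands with $(h,m)\neq(2,0)$ map to zero in $K_{1,2}$, and the sum of the others maps isomorphically onto its covariants of shape $\la$.

\smallskip
\emph{The list.} The summands with $m=0$ add up to $\Theta$ times the $SL(E)$--invariants of $\bigotimes_j\Sym^{s_j}E$. By Theorem~\ref{thm:minors} with $U=E$, these invariants are spanned by the products of $\omega$'s in which color $j$ occurs $s_j$ times. So $h=2$ means that we have a product of two factors of type $\eta$, $\delta$ or $\omega$. By the definitions, nonnegative integers $a_j,b_j,s_j$ come from a partition $\la^j\vdash 3d_j$ exactly when
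\[a_j+2b_j+s_j\leq d_j,\qquad\text{with equality if }b_j>0,\]
and they determine it. These are the conditions on $\dd$ in the statement. Each resulting shape carries a single product up to sign, except for the products of two $\omega$'s with four distinct colors. There are three of those, and they satisfy exactly one linear relation, $\omega_{ij}\omega_{kl}-\omega_{ik}\omega_{jl}+\omega_{il}\omega_{jk}=0$.
\end{proof}

\begin{remark}
The generators in \cite[Theorem~5.4]{OR} are given as tabloids, which become bracket monomials when each column is read as a bracket. They are recovered as follows. In case (1) they are our products. In case (2) they are obtained by keeping one of the two terms of $\omega$; this halves $[F]$, as one sees by exchanging $p_2$ and $p_3$. In case (3) they are the graphs $(12)_i(13)_j(12)_k(13)_l$ with color patterns $ijkl=1122$, $1123$, $1234$ and $1243$. By the proof above, only the $SL(E)$--invariant component $\frac16(\omega_{ij}\omega_{kl}+\omega_{il}\omega_{kj})$ of such a graph survives in $K_{1,2}$. These components give a basis of the same spaces as the products in (3).
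\end{remark}

\subsection{Generators of degree $4$}\label{subsec:quartics}

For a subset $A\subset\{1,\dots,n\}$ with $\sum_{j\in A}d_j=3$, define the shape $\la(A)$ by $\la(A)^j=(2d_j,2d_j)$ for $j\in A$ and $\la(A)^j=(4d_j)$ for $j\notin A$. Let $i,j,k$ list the colors in $A$, with each color $l$ repeated $d_l$ times, and put
\[\Delta_A=\big[(13)_i(24)_i\cdot(13)_j(24)_j\cdot(12)_k(34)_k\big].\]

\begin{theorem}[cf.\ {\cite[Theorem~5.6]{OR}}]\label{thm:quartics}
We have $K_{1,3}=\bigoplus_A S_{\la(A)}V$, the sum being over the subsets $A$ with $\sum_{j\in A}d_j=3$. The summand indexed by $A$ has highest weight vector $\Delta_A$.
\end{theorem}

\begin{proof}
Suppose that $S_{\la}V$ occurs in $K_{1,3}$. By Proposition~\ref{prop:bound} there is a graph $\Gamma$ of shape $\la$ with $[\Gamma]\notin\m I$, and its four vertices have degree $3$. Let $(ab)_j$ be an edge of $\Gamma$, and suppose that some vertex $c\neq a,b$ is not $j$--saturated. The identity $(ab)_j=(ac)_j+(cb)_j$ then writes $\Gamma$ as a sum of two graphs in which $c$ has degree $4$. Both map to $\m I$ by Proposition~\ref{prop:bound}, a contradiction.

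So if the color $j$ occurs in $\Gamma$, a vertex that is not $j$--saturated must lie on every edge of color $j$. There would then be fewer than $d_j$ such edges, so that all four vertices would be unsaturated and would lie on a single edge, which is absurd. Hence every vertex is saturated for every color that occurs. If $A$ is the set of these colors, then $\sum_{j\in A}d_j=3$ and $\la=\la(A)$.

Next fix such a subset $A$. In a regular graph on four vertices, opposite edges have the same multiplicity. Every graph of shape $\la(A)$ is thus a product of three perfect matchings, of colors $i,j,k$. So $M_{\la(A)}$ is a quotient of $E'^{\oo 3}$, where $E'$ is the span of $(12)(34)$, $(13)(24)$ and $(14)(23)$, the two-dimensional irreducible representation of $\Sg_4$. Its character is $2$ on four elements, $-1$ on eight, and $0$ on the rest. Therefore
\[\dim[M_{\la(A)}]\leq\dim\big(E'^{\oo 3}\big)^{\Sg_4}=\tfrac{1}{24}(4\cdot 2^3-8)=1.\]

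By Lemma~\ref{lem:rich}(a) we have $\Delta_A\in I$, and it remains to show that $\Delta_A\notin\m I$. First, $\Delta_A\neq 0$: for $\alpha=\epsilon_i+\epsilon_j+\epsilon_k$ the coefficient of $z_0^2z_{\alpha}^2$ is $-2$, coming from the term that involves only $p_1,p_4$ and the term that involves only $p_2,p_3$. Let $X'\subset X$ be the closure of the subspace of $\Aff$ on which all coordinates vanish except the $x_l$ with $l\in A$. It is a Segre--Veronese embedding of a product of lines, with degrees adding up to $3$. Restriction to the linear span of $X'$ maps $I$ into $I'=I(\tau(X'))$, and it sends $\Delta_A$ to the corresponding nonzero quartic for $X'$. Now $I'_2=0$ by \eqref{eq:quadrics}, and then $I'_3=0$ by Theorem~\ref{thm:cubics}, since each listed product without a factor $\eta$ requires the degrees to add up to at least $4$. So $(\m I)_4$ restricts to zero, while $\Delta_A$ does not.
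\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The bound on the degrees is Proposition~\ref{prop:bound}. Part (1) follows from \eqref{eq:quadrics}, and part (2) from Theorem~\ref{thm:quartics}.

When $\dd=(1,\dots,1)$, the cubic generators come from $\eta_i\eta_j$, $\eta_i\omega_{jk}$ and the products of two $\omega$'s with four distinct colors. These cubics, the quadrics \eqref{eq:quadrics} and the quartics $\Delta_A$ all belong to the components named in Conjecture~\ref{conj:LW}. Those components lie in $I$ by Theorem~\ref{thm:A}, so they generate it.

For part (3) we determine when the list in Theorem~\ref{thm:cubics} is empty. Its third line is empty exactly when $\dd$ is, up to order, $(d)$, $(d,1)$ or $(1,1,1)$.
\begin{itemize}
\item If $\dd=(1,1,1)$, the list is empty exactly when all $\dim V_j=2$.
\item If $\dd=(1)$ or $(1,1)$, there are no quadric or quartic generators, so the list is empty only when $I=0$.
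\item If $\dd=(d)$ or $(d,1)$ with $d\geq 2$, the list contains $\eta_1^2$ unless $\dim V_1=2$. When $\dim V_1=2$, its only possible members are $\delta_1^2$ for $d=4$, $\delta_1\omega_{12}$ for $\dd=(3,1)$, and $\eta_2\delta_1$ for $\dd=(2,1)$ and $\dim V_2\geq 3$. It is then empty exactly for $d\geq 5$, for the twisted cubic, for $SV_{2,1}(\PP^1\times\PP^1)$, and for the conic, where $I=0$.
\end{itemize}
For $I\neq 0$ this leaves (3a) and (3b). In case (3a) there are no quartic generators. In case (3b) there are no quadrics, and $K_{1,3}$ is one-dimensional.
\end{proof}

\end{document}
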